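\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[a4paper,textwidth=162mm,top=23mm,bottom=23mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Ph}{\Phi_m}
\numberwithin{equation}{section}
\title[Cyclotomic gaps by squaring]{A squaring argument for the maximum gaps\\
of cyclotomic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For an odd squarefree \(m>1\) and a prime \(p\nmid m\), Zheng showed
that \(\Phi_{mp}\) has no gap longer than \(\varphi(m)\) and exactly
\(2\lfloor p/m\rfloor\) gaps of that length, and found their positions
and endpoint coefficients. We give a short proof of the whole theorem.
One identity, obtained by squaring a primitive \(m\)th root of unity,
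both bounds the gaps and locates the longest ones. The irreducibility of
\(\Phi_m\) is not used, and the proof also applies to
inclusion--exclusion polynomials.
\end{abstract}
\maketitle

\section{Introduction}
Let \(\Phi_n\) denote the \(n\)th cyclotomic polynomial, the monic
polynomial of degree \(\varphi(n)\) whose roots are the roots of unity
of order \(n\). A polynomial \(F\) has a \emph{gap} \((a,b)\), of
\emph{length} \(b-a>0\), if \(x^a\) and \(x^b\) have nonzero
coefficients in \(F\) and all powers between them have coefficient zero.
The largest length of a gap is denoted by \(g(F)\).

The first case to be settled was that of two odd primes \(q<p\). Here
\(g(\Phi_{qp})=q-1\), by Hong, Lee, Lee and Park \cite{HLLP}. The
number of maximum gaps is \(2\lfloor p/q\rfloor\), by Camburu, Ciolan,
Luca, Moree and Shparlinski \cite{CCLMS} and by Zhang \cite{ZB}. Thus
\[
  \Phi_{21}(x)=1-x+x^3-x^4+x^6-x^8+x^9-x^{11}+x^{12}
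\]
has the four maximum gaps \((1,3)\), \((4,6)\), \((6,8)\) and \((9,11)\).

For an odd squarefree number \(mp\) with largest prime factor \(p\),
Ambrosino, Hong and Lee \cite{AHL} conjectured that
\(g(\Phi_{mp})=\varphi(m)\) exactly when \(p>m\). Zhang conjectured that
there are \(2\lfloor p/m\rfloor\) maximum gaps when \(p>m>1\); see
\cite[Conjecture~1.2]{Zheng}. Al-Kateeb, Ambrosino, Hong and Lee
\cite{AAHL} showed that \(p>m\) implies \(g(\Phi_{mp})=\varphi(m)\), and
Benoist and Perucca \cite{BP} obtained the count for a ternary family.
Zheng settled both conjectures with the following result.

\begin{theorem}[Zheng {\cite[Theorem~1.1]{Zheng}}]\label{thm:main}
Suppose that \(m>1\) is odd and squarefree and that the prime \(p\) does
not divide \(m\). Set \(d=\varphi(m)\), \(D=d(p-1)\) and
\(Q=\lfloor p/m\rfloor\).

\smallskip\noindent\textbf{\textup{(i)}}
If \(p<m\), then \(g(\Phi_{mp})<d\).

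\smallskip\noindent\textbf{\textup{(ii)}}
If \(p>m\), then \(g(\Phi_{mp})=d\), and the gaps of length \(d\) are
the \(2Q\) distinct pairs
\begin{equation}\label{eq:pairs}
  (jm-d,jm),\qquad (D-jm,D-jm+d)\qquad(1\le j\le Q).
\end{equation}
The coefficients at the left and right endpoints are \((-1,1)\) in the
first family and \((1,-1)\) in the second.
\end{theorem}

Zheng's proof, the only earlier one we know, goes in stages. It first
establishes \(g(\Phi_{mp})\le d\), and then attaches a partial sum of
\(\Ph\) to each gap of length \(d\) \cite[Proposition~2.1]{Zheng}. Next
it shows that the partial sums of index \(1,\dots,d-2\) have irrational
squared modulus at a primitive \(m\)th root
\cite[Lemma~2.2]{Zheng}, using complementary sums, complex conjugation
and the irreducibility of \(\Ph\). The indices \(0\) and \(d-1\) are
then examined one at a time.

We replace these stages by one step. By symmetry, a gap of length
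\emph{at least} \(d\) may be taken in the lower half of \(\Phi_{mp}\).
If \(c\) is the coefficient at its left endpoint, then the associated
partial sum \(P\) satisfies
\[
  P(T)^2+cP(T^2)=0
\]
identically, and the two lowest coefficients of this identity locate
the gap. No preliminary bound, irrationality lemma or division into
cases is needed.

Several ingredients are borrowed. The product \eqref{eq:product} appears
in Kaplan's proof of the binary case \cite[\S2.1]{CCLMS}. From
\cite{Zheng} we take the truncation of that product, the use of the
linear term of \(\Ph\), and the idea of an auxiliary polynomial of
degree less than \(d\), formed there from \(P(T)P(T^{-1})\). That
squaring preserves the order of a root of unity of odd order is a
familiar tool for detecting cyclotomic factors; see \cite{BD,BS}. Our
contribution is to reflect first, to cut at \(a+d\) in place of \(b\),
and to square.

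Sections~\ref{sec:square} and~\ref{sec:gaps} contain the complete proof.
Section~\ref{sec:ie} records a wider setting in which it holds.

\section{Truncation and squaring}\label{sec:square}
Keep the notation of Theorem~\ref{thm:main} and write \(F=\Phi_{mp}\).
We need three standard facts. First,
\begin{equation}\label{eq:product}
  \Ph(x)F(x)=\Ph(x^p),
\end{equation}
because \(z^p\) has order \(m\) exactly when \(z\) has order \(m\) or
\(mp\). In particular \(\deg F=D\). Second, \(\Ph\) and \(F\) are
palindromic with constant term \(1\), and \(d\ge2\), because their roots
fall into pairs \(z,z^{-1}\). Third, the coefficient of \(x\) in \(\Ph\)
is \(\pm1\): it is \(1\) for a prime index, and by \eqref{eq:product}
each further prime factor changes its sign.

\begin{proposition}\label{prop:square}
If \((a,b)\) is a gap of \(F\) with \(b-a\ge d\) and \(a+b\le D\), then
\(a+d\) is a multiple of \(m\) and is at most \(p\).
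\end{proposition}
\begin{proof}
Put \(n=a+d\). Then \(n\le b\), so \(2n\le a+d+b\le D+d=dp\).
Let \(A=1+\dots+cx^a\) be the part of \(F\) before the gap. The product
\(\Ph A\) has leading term \(cx^n\), and below degree \(n\) it agrees
with \(\Ph F=\Ph(x^p)\). Hence
\[
  \Ph(x)A(x)=P(x^p)+cx^n,
\]
where \(P\) consists of the terms of \(\Ph\) of degree less than
\(n/p\). Thus \(\deg P<d/2\), and
\begin{equation}\label{eq:root}
  P(\zeta^p)=-c\zeta^n\qquad\text{for every root \(\zeta\) of \(\Ph\)}.
\end{equation}
As \(m\) is odd, \(\zeta^2\) is also a root of \(\Ph\). Applying
\eqref{eq:root} to \(\zeta\) and to \(\zeta^2\), we see that
\[
  H(T)=P(T)^2+cP(T^2)=(1+c)+2P'(0)\,T+\cdots
\]
satisfies \(H(\zeta^p)=c^2\zeta^{2n}-c^2\zeta^{2n}=0\). The \(d\)
numbers \(\zeta^p\) are distinct, since \(\gcd(p,m)=1\), while
\(\deg H<d\). So \(H=0\), which gives \(c=-1\) and \(P'(0)=0\).
Therefore \(P\) stops before the nonzero linear term of \(\Ph\); that
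is, \(n\le p\) and \(P=1\). Now \eqref{eq:root} reads \(\zeta^n=1\),
so \(m\mid n\).
\end{proof}

\section{The maximum gaps}\label{sec:gaps}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(n=jm\) with \(1\le j\le Q\). Then \(n<p\), because \(m\nmid p\).
The polynomial \(V=(1-x^n)/\Ph\) has leading term \(-x^{n-d}\), and
multiplying \eqref{eq:product} by it gives
\[
  F(x)=V(x)\Ph(x^p)+x^nF(x)\equiv V(x)+x^n\pmod{x^{n+1}}.
\]
So \((n-d,n)\) is a gap with endpoint coefficients \((-1,1)\). The sum
of its endpoints is less than \(D\), since \(2n<2p\le dp=D+d\).

A gap is determined by its left endpoint. By
Proposition~\ref{prop:square}, these \(Q\) gaps are therefore the only
gaps \((a,b)\) of length at least \(d\) with \(a+b\le D\). Since \(F\)
is palindromic, those with \(a+b>D\) are their \(Q\) mirror images
\((D-jm,D-jm+d)\), with endpoint coefficients \((1,-1)\). Hence
\eqref{eq:pairs} lists every gap of length at least \(d\) exactly once.
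The list is empty for \(p<m\), which is (i), and nonempty for \(p>m\),
which gives (ii).
\end{proof}

\begin{example}
Let \(m=21\) and \(p=43\), so that \(d=12\), \(D=504\) and \(Q=2\). For
\(n=21\) we have \(V=(1+x+x^2)(1-x^7)\), and so
\[
  \Phi_{903}(x)=1+x+x^2-x^7-x^8-x^9+x^{21}+\cdots.
\]
This exhibits the gap \((9,21)\). The other maximum gaps are
\((30,42)\), \((462,474)\) and \((483,495)\).
\end{example}

\section{Reducible polynomials in place of \texorpdfstring{\(\Ph\)}{Phi m}}
\label{sec:ie}
Cyclotomic polynomials whose cofactor \(m\) is even or not squarefree
are handled by the classical reductions in
\cite[Corollary~1.2 and Theorem~4.1]{Zheng}. The proof above extends in
another direction.

\begin{theorem}\label{thm:general}
Let \(f\) be a product of distinct polynomials \(\Phi_t\) with odd
indices \(t>1\), and suppose that \(f'(0)\ne0\). Let \(m\) be the least
common multiple of the indices, and let \(p>1\) be any integer coprime
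to \(m\). Then the conclusions of Theorem~\ref{thm:main} hold with
\(d=\deg f\) and with \(f(x^p)/f(x)\) in place of \(\Phi_{mp}\).
\end{theorem}
\begin{proof}
The polynomial \(f\) is monic and palindromic, has degree \(d\ge2\), and
has a nonzero linear term. Its roots are simple, and each of the maps
\(\zeta\mapsto\zeta^2\) and \(\zeta\mapsto\zeta^p\) permutes them. In
particular \(F=f(x^p)/f(x)\) is a palindromic polynomial of degree \(D\)
with \(F(0)=1\). All roots of \(f\) satisfy \(\zeta^n=1\) if and only if
\(m\mid n\), and we have \(m\nmid p\). These are the only properties
used in the proofs of Proposition~\ref{prop:square} and
Theorem~\ref{thm:main}, so both apply with \(f\) in place of \(\Ph\).
\end{proof}

For pairwise coprime integers \(r_1,r_2,\ldots>1\), Bachman's
inclusion--exclusion polynomials \cite{Ba} are given by
\[
  I_{r_1}(x)=\frac{x^{r_1}-1}{x-1},\qquad
  I_{r_1,\dots,r_{k+1}}(x)
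  =\frac{I_{r_1,\dots,r_k}(x^{r_{k+1}})}{I_{r_1,\dots,r_k}(x)}.
\]
He showed that \(I_{r_1,\dots,r_k}\) is the product of the \(\Phi_t\)
with \(t\mid r_1\cdots r_k\) and \(\gcd(t,r_i)>1\) for all \(i\). By the
recursion, its linear coefficient is \(\pm1\). So if \(r_1,\dots,r_k\)
are odd, Theorem~\ref{thm:general} applies to \(I_{r_1,\dots,r_k,p}\),
with \(m=\prod r_i\) and \(d=\prod(r_i-1)\). For two parameters, the
full set of gap lengths was found in \cite{BaGaps}.

\begin{example}
For \(I_{5,9,46}\) we have \(m=45\), \(d=32\), \(D=1440\) and \(Q=1\).
Its maximum gaps are \((13,45)\) and \((1395,1427)\).
\end{example}

\section*{Declaration}
This note was prepared by Claude, an AI model. The author of
\cite{Zheng} took no part in it.

\begin{thebibliography}{99}
\bibitem{AAHL} A. Al-Kateeb, M. Ambrosino, H. Hong and E. Lee,
\emph{Maximum gap in cyclotomic polynomials},
J. Number Theory \textbf{229} (2021), 1--15.

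\bibitem{AHL} M. Ambrosino, H. Hong and E. Lee,
\emph{Lower bounds for maximum gap in (inverse) cyclotomic polynomials},
arXiv:1702.07650 (2017).

\bibitem{Ba} G. Bachman,
\emph{On ternary inclusion-exclusion polynomials},
arXiv:1006.0518 (2010).

\bibitem{BaGaps} G. Bachman,
\emph{Gaps of binary numerical semigroups and of binary
inclusion-exclusion polynomials}, arXiv:2605.17157 (2026).

\bibitem{BP} A. Benoist and A. Perucca,
\emph{The ternary cyclotomic polynomials \(\Phi_{3pq}\)},
preprint, ORBilu 10993/55534.

\bibitem{BS} F. Beukers and C. J. Smyth,
\emph{Cyclotomic points on curves},
Number Theory for the Millennium~I, A K Peters, 2002, 67--85.

\bibitem{BD} R. J. Bradford and J. H. Davenport,
\emph{Effective tests for cyclotomic polynomials},
Symbolic and Algebraic Computation (ISSAC 1988),
Lecture Notes in Comput. Sci. \textbf{358}, Springer, 1989, 244--251.

\bibitem{CCLMS} O.-M. Camburu, E.-A. Ciolan, F. Luca, P. Moree and
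I. E. Shparlinski, \emph{Cyclotomic coefficients: gaps and jumps},
J. Number Theory \textbf{163} (2016), 211--237.

\bibitem{HLLP} H. Hong, E. Lee, H.-S. Lee and C.-M. Park,
\emph{Maximum gap in (inverse) cyclotomic polynomial},
J. Number Theory \textbf{132} (2012), 2297--2315.

\bibitem{ZB} B. Zhang,
\emph{Remarks on the maximum gap in binary cyclotomic polynomials},
Bull. Math. Soc. Sci. Math. Roumanie \textbf{59} (2016), 109--115.

\bibitem{Zheng} Q.-Y. Zheng,
\emph{The totient bound and extremal gaps in cyclotomic polynomials},
arXiv:2611.22795 (2026).
\end{thebibliography}
\end{document}
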